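# Exponentially convergent summation of the Lorentzian EPRL vertex amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard evaluation of the Lorentzian EPRL vertex truncates six infinite sums over auxiliary spins at a cutoff $\Delta$, with no control on the error. We prove an a priori bound of order $\Delta^{-2}$ on this error, up to logarithms when some spins vanish, and show that the order is optimal. We then construct weights which, applied to the same booster functions and $\{15j\}$ symbols, make the error exponentially small in the cutoff. As a consequence, the vertex can be computed with guaranteed accuracy in time polynomial in the spins and in the number of digits. The construction extends to every 3-edge-connected boundary graph.

## 1 Introduction

Spin foam models describe the dynamics of loop quantum gravity through local amplitudes on a two-complex. In the Lorentzian EPRL model [1], the vertex amplitude is an integral over four copies of $SL(2,\mathbb C)$. It is finite [2, 3, 4], but hard to evaluate directly.

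Speziale rewrote it as an infinite sum of SU(2) invariants multiplied by one-dimensional integrals, the booster functions [5]. Donà and Sarno turned this formula into the library `sl2cfoam`, truncating the sum after $\Delta$ shells [6]. They estimated the truncation error a posteriori, and left open the problem of computing with an error fixed in advance.

The truncated sum can now be evaluated far more quickly, thanks to `sl2cfoam-next` [7], tensor network methods [8] and the recent `sl2cfoam++` [9]. The truncation itself is unchanged, and [9] points out that the size of the last shell gives no bound on the omitted ones. The usual remedy is Aitken extrapolation [10, 11, 12]. It rests on a hypothesis of geometric convergence, supported only by numerical evidence. To our knowledge, no rate of convergence has been proved.

In this work we determine the rate of the standard truncation, which is a power law, and we replace it with a summation rule that converges exponentially. For $B$ binary digits, the standard truncation needs in the worst case a cutoff of order at least $2^{B/2}$. The new rule needs a cutoff linear in $B$ and in the spins.

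The results are analytical. The constants in the exponential estimate are very unfavourable, and we do not claim a gain at the cutoffs in use today.

We use several classical tools. Majorization by the spherical function underlies the finiteness proofs [2, 3, 4]. Splitting an integral by ordering its scales is Hepp's method [13], developed for numerics in [14] and used in a related form in [4]. The weights are a Richardson scheme with repeated complex exponents [15]. Our contribution is to locate these exponents for the EPRL vertex and to bound the remainder uniformly in the order and in the spins.

Section 2 fixes the notation. Section 3 contains the statements and the main proofs. Section 4 treats computational time and non-simplicial vertices. The leading term of the standard truncation error is derived in Appendix A.

## 2 The EPRL vertex amplitude

For a spin $j$ and a real number $\rho$, the principal series representation acts by $D(g)f(z)=f(g^{-1}z)$ on functions on $\mathbb C^2\setminus\{0\}$ with
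$$f(\lambda z)=|\lambda|^{2i\rho-2}(\lambda/|\lambda|)^{2j}f(z).$$
The norm is that of $L^2(S^3)$. Invariant measures on compact spaces have mass one.

Each SU(2) spin $l=j+n$, $n\ge0$, occurs once. We call $\Pi_n$ its projector and set
$$\mathcal L=\vec L^2-j(j+1)=\sum_n n(n+2j+1)\Pi_n .$$
The map $Y$ embeds spin $j$ as the lowest component. With $d_j=2j+1$, the states $\psi_{p,g}=D(g)Y|p\rangle$ are
$$\psi_{p,g}(z)=\sqrt{d_j}\,|g^{-1}z|^{2i\rho-2}\,v_p\!\Big(\frac{g^{-1}z}{|g^{-1}z|}\Big),\qquad v_p(z)=\binom{2j}{j+p}^{1/2}z_1^{j+p}z_2^{j-p}. \tag{1}$$
In particular,
$$\sum_p|\psi_{p,g}(z)|^2=d_j\,|g^{-1}z|^{-4}. \tag{2}$$

We write $g=h\beta(r)h'$, with $h,h'\in SU(2)$ and $\beta(r)=\mathrm{diag}(e^{-r/2},e^{r/2})$. The Haar measure is $\frac1{4\pi}\sinh^2r\,dr\,dh\,dh'$. For $j=\rho=0$, the matrix element $Y^\dagger D(g)Y$ is $\Xi(r)=r/\sinh r$.

The boundary graph has nodes $a=1,\dots,5$. Each node carries an SU(2) intertwiner of norm at most one, and each face $f=(ab)$, $a<b$, carries labels $(j_f,\rho_f)$. We allow arbitrary real $\rho_f$. This covers the conventions $\rho=\gamma j$ and $\rho=\gamma(j+1)$, as well as the Lorentzian Barrett–Crane vertex. We gauge fix $g_5=1$, and call *inner* the six faces that do not touch node 5.

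For a bounded sequence $w(n)$, identified with the operator $\sum_n w(n)\Pi_n$, put
$$K^w(g,g')=Y^\dagger D(g)^\dagger\,w\,D(g')Y .$$
Given one such sequence for each inner face, define
$$A[w]=\int\prod_{a=1}^4dg_a\;\iota\Big(\bigotimes_{a<b\le4}K^{w_{ab}}(g_a,g_b)\otimes\bigotimes_{a\le4}K^1(g_a,1)\Big), \tag{3}$$
where $\iota$ is the contraction with the five intertwiners.

The vertex amplitude is $A=A[1]$. The choice $w_f=\Pi_{n_f}$ gives, up to overall conventions, the terms of the booster decomposition [5, 6]:
$$A_{\mathbf n}=\sum_{k_a}\{15j\}(l_f,k_a)\prod_{a=1}^4(2k_a+1)B_4(j_f,l_f;i_a,k_a),\qquad l_f=j_f+n_f. \tag{4}$$
Existing libraries compute $A(\Delta)=\sum_{\max n_f\le\Delta}A_{\mathbf n}$. This corresponds to $w_f=P:=\sum_{n\le\Delta}\Pi_n$.

Throughout, we write
$$|\mathbf n|=\sum_fn_f,\qquad d=\max_f d_{j_f},\qquad \Lambda=4+\max_f(j_f+|\rho_f|),$$
and $\nu$ is the number of vanishing spins among the four $j_{a5}$. The letters $C,c$ denote positive absolute constants, which may change from line to line. We write $f\asymp f'$ when $cf'\le f\le Cf'$.

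## 3 The sum over the auxiliary spins

### 3.1 General strategy

The weights depend on the boundary data only through the set of frequencies
$$\Omega=\Big\{\sum_{a\in S}\sum_{b\ne a}\pm\rho_{ab}\;:\;S\subseteq\{1,2,3,4\}\Big\},$$
where $\rho_{ba}=\rho_{ab}$ and all signs are independent. This set contains $0$ and has at most $17^4$ elements.

For an integer $M\ge1$ and $0<\delta\le1$, put $q=2^{-1/M}$ and
$$p_M(x)=\prod_{m=1}^M\prod_{\omega\in\Omega}\Big(\frac{x-q^{m+i\omega}}{1-q^{m+i\omega}}\Big)^{45}=\sum_k c_kx^k,\qquad W(n)=\sum_kc_k(1-\delta q^k)^n. \tag{5}$$
The new approximation is
$$\widetilde A(N)=\sum_{|\mathbf n|\le N}W(|\mathbf n|)\,A_{\mathbf n}. \tag{6}$$
It uses a subset of the terms already present in $A(N)$.

**Theorem 1.** *There are absolute constants $\delta,c,C>0$ such that, with $M=\lceil cN\rceil$,*
$$|A-\widetilde A(N)|\le e^{C\Lambda-cN}$$
*for all $N\ge1$ and all boundary data.*

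For the standard truncation we prove the following two statements.

**Theorem 2.** *If $\nu=0$, then for all $\Delta\ge0$*
$$|A-A(\Delta)|\le 3100\;\frac{d^{7/2}\Lambda^2}{(\Delta+1)^2}.$$
*For $\nu>0$ the same bound holds with $3100$ replaced by $C\log^\nu(\Delta+2)$.*

**Theorem 3.** *For $\rho_f=\gamma j_f$ the limit*
$$\kappa=\lim_{\Delta\to\infty}\frac{\Delta^2}{\log^\nu\Delta}\,\big(A-A(\Delta)\big)$$
*exists. It vanishes if no choice of signs gives $\sum_a\pm j_{a5}=0$. It is nonzero, for all sufficiently small $\gamma$, for the following data: any spin $j\ge0$ on the faces $12,15,25,34,35,45$, spin zero on the others, and the intertwiner at node 5 that couples $15$ and $25$ to zero.*

The proof of Theorem 1 goes through the generating function $F(t)=\sum t^{|\mathbf n|}A_{\mathbf n}$. This series converges geometrically for $t<1$, and $A$ is its limit as $t\to1$. We write $F$ as an integral of elementary functions and resolve the singularities of the integrand. This shows how to extrapolate to $t=1$, with exponential accuracy, from points that stay at a fixed distance from it.

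### 3.2 Boost matrix elements

On the subspace with magnetic number $p$, $|p|\le j$, the map $f\mapsto\sqrt2f(e^{\xi/2},e^{-\xi/2})$ is unitary onto $L^2(\mathbb R,d\xi)$. It turns $D(\beta(r))$ into translation by $r$. Up to conventional phases, the boost matrix elements are therefore
$$d_{j,j+n,p}(r)=\int\overline{e_{n,p}(\xi)}\,e_{0,p}(\xi+r)\,d\xi,\qquad e_{n,p}\propto e^{p\xi}(\cosh\xi)^{i\rho-j-1}P_n^{(j-p,j+p)}(\tanh\xi), \tag{7}$$
where the $e_{n,p}$ are normalized and $P_n^{(\cdot,\cdot)}$ are Jacobi polynomials.

**Lemma 1.** *The operator norm of $Y^\dagger D(\beta(r))Y$ is at most $\Xi(r)\le(1+2r)e^{-r}$. If $j>0$, it is also at most $\cosh^{-2}(r/2)\le4e^{-r}$.*

*Proof.* The matrix is diagonal. By (7), its entries are bounded by the overlap $\int\sqrt{\varpi(\xi)\varpi(\xi+r)}\,d\xi$, where $\varpi=|e_{0,p}|^2$. The function $\varpi$ is the density of $\frac12\log(G_+/G_-)$, for independent gamma variables of shapes $j\pm p+1$.

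The shape of a gamma variable is lowered by multiplying it by an independent beta variable. This convolves $\varpi$ with a probability measure, which by Cauchy–Schwarz can only increase the overlap. We can always lower the shapes to $(1,1)$, and for $j>0$ to $(2,1)$ or $(1,2)$. The corresponding overlaps are
$$\int\frac{d\xi}{2\cosh\xi\cosh(\xi+r)}=\Xi(r),\qquad \int\frac{\cosh\xi\;d\xi}{2(\sinh^2\xi+\cosh^2\frac r2)^{3/2}}=\frac1{\cosh^2\frac r2}.\qquad\square$$

For the inner faces we use a mean square over rotations. By Schur orthogonality,
$$N_w(r,s)^2:=\int dh\,\|K^w(\beta(r),h\beta(s))\|_{HS}^2=\sum_n\frac{|w(n)|^2}{d_{j+n}}\,\|\Pi_nD(\beta(r))Y\|_{HS}^2\,\|\Pi_nD(\beta(s))Y\|_{HS}^2. \tag{8}$$

Let $\ell$ be the rapidity of $\beta(-r)h\beta(s)$. Using $\ell$ as integration variable and $\Xi(\ell)\le(1+2\ell)e^{-\ell}$, we find, with $x=|r-s|$,
$$E(r,s)^2:=\int dh\,\Xi(\ell)^2=\frac{\int_x^{r+s}\ell\,\Xi(\ell)\,d\ell}{2\sinh r\sinh s}\le\frac{(x^2+\frac52x+\frac52)e^{-x}}{\sinh r\sinh s}\le\frac{8e^{-2x/3}}{\sinh r\sinh s}. \tag{9}$$

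**Lemma 2.** *If $|w|\le1$, then $N_w\le\sqrt{d_j}\,E$. Moreover, with $X=(\Delta+1)/(2\Lambda)$,*
$$N_{1-P}(r,s)\le d_j\,E(r,s)\,\min\big\{1,\;X^{-4}e^{4\min(r,s)}\big\}.$$

*Proof.* Equation (8) gives $N_w\le N_1$, and Lemma 1 gives $N_1\le\sqrt{d_j}\,E$.

For the tail we may assume $s\le r$, since (8) is symmetric. On $S^3$ the state $\psi_{p,\beta(s)}$ is a multiple of $v_pQ^{-\sigma}$, where
$$\sigma=j+1-i\rho,\qquad Q=\cosh s+\tau\sinh s,\qquad \tau=|z_1|^2-|z_2|^2 .$$
On the factor that multiplies $v_p$, the operator $\mathcal L$ acts as the Jacobi operator $-(1-\tau^2)\partial_\tau^2-(2p-(2j+2)\tau)\partial_\tau$. Hence, for any exponent $\sigma$,
$$\mathcal L(v_pQ^{-\sigma})=\sigma\Big[\frac{\sigma+1}{Q^2}+\frac{2p\sinh s-2(\sigma-j)\cosh s}{Q}+\sigma-2j-1\Big]v_pQ^{-\sigma}.$$

We have $Q\ge e^{-s}$. So the moduli of the three terms, including the prefactor $\sigma$, add up to at most $4\Lambda^2e^{2s}$. The same holds with $\sigma+1$ or $\sigma+2$ in place of $\sigma$. Applying the formula twice gives the pointwise bound
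$$|\mathcal L^2\psi_{p,\beta(s)}|\le(2\Lambda e^s)^4\,|\psi_{p,\beta(s)}|.$$

By (2), it follows that $\|K^{\mathcal L^2}(\beta(r),h\beta(s))\|_{HS}\le(2\Lambda e^s)^4d_j\,\Xi(\ell)$. Finally, $\mathcal L\ge(\Delta+1)^2$ on the range of $1-P$, so (8) gives $N_{1-P}\le(\Delta+1)^{-4}N_{\mathcal L^2}$. $\square$

### 3.3 SU(2) integrals and the homogeneous cutoff

The contraction satisfies $|\iota(\bigotimes M_f)|\le\prod\|M_f\|$ in operator norm. To see this, absorb each matrix into one of its two intertwiners, and then merge the five tensors one at a time using Cauchy–Schwarz.

The inner faces form two disjoint spanning trees on the nodes $1,\dots,4$, namely $\{12,23,34\}$ and $\{13,14,24\}$. Along a tree, the relative rotations $h_a^{-1}h_b$ are independent and Haar distributed. Cauchy–Schwarz between the two trees gives
$$\int\prod_adh_a\prod_{a<b\le4}\|K^{w_{ab}}(h_a\beta(r_a),h_b\beta(r_b))\|_{HS}\le\prod_{a<b\le4}N_{w_{ab}}(r_a,r_b). \tag{10}$$

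We combine this with (9) and Lemmas 1 and 2. If $j_{a5}>0$, node $a$ contributes
$$\frac{\sinh^2r_a}{4\pi}\cdot4e^{-r_a}\cdot\sinh^{-3/2}r_a\le\frac{e^{-r_a/2}}{\sqrt2\,\pi}.$$
If $j_{a5}=0$, there is an extra factor $1+r_a$. Thus, whenever all $|w_f|\le1$,
$$|A[w]|\le\frac{128}{\pi^4}d^3\int_{\mathbb R_+^4}\mathcal M\,d^4r\le Cd^3,\qquad \mathcal M=e^{-\frac12\sum_a r_a-\frac13\sum_{a<b}|r_a-r_b|}\prod_{a:\,j_{a5}=0}(1+r_a). \tag{11}$$

*Proof of Theorem 2.* We change the six multipliers from $1$ to $P$ one at a time. Each of the six differences contains one factor $1-P$. Let $r_*$ be the second largest rapidity, so that $\min(r_a,r_b)\le r_*$ for every inner face. Then
$$|A-A(\Delta)|\le\frac{768}{\pi^4}d^{7/2}\int_{\mathbb R_+^4}\mathcal M\,\min\{1,X^{-4}e^{4r_*}\}\,d^4r. \tag{12}$$

In each of the 24 orderings, write the rapidities as $r_*+x_1$, $r_*$, $r_*-x_2$, $r_*-x_2-x_3$, with $x_k\ge0$. The exponent in $\mathcal M$ becomes
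$$-2r_*-\tfrac32x_1-\tfrac13x_2-\tfrac12x_3 .$$
Suppose $\nu=0$. The three $x_k$ integrals give $4$, and the $r_*$ integral, extended to $\mathbb R$, gives $X^{-2}$. The resulting constant is $768\cdot24\cdot4\cdot4/\pi^4<3100$.

For $\nu>0$, use $1+r_a\le(1+\log(\Delta+1))(1+|r_a-\log X|)$. The second factor only changes the value of the convergent integrals. $\square$

By (8), (10) and dominated convergence, $A[w]$ is continuous under bounded pointwise convergence of the sequences $w_f$. Together with (11), this gives, for $0\le t<1$,
$$F(t)=A[t^n],\qquad |A_{\mathbf n}|\le Cd^3,\qquad |F(t)|\le Cd^3,\qquad\lim_{t\to1}F(t)=A. \tag{13}$$

### 3.4 Generating function

For a unit spinor $z$ let $\hat z=z^\dagger\vec\sigma z\in S^2$, where $\vec\sigma$ are the Pauli matrices. The integral kernel of $\Pi_n$ is $2l+1$ times the Wigner function $D^l_{jj}$, that is,
$$(2n+2j+1)\,(z'^\dagger z)^{2j}\,P_n^{(0,2j)}(\hat z\cdot\hat z').$$
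Jacobi's generating function [16, §4.4] reads
$$\sum_nt^nP_n^{(0,2j)}(\hat z\cdot\hat z')=\frac1R\Big(\frac2{1+t+R}\Big)^{2j},\qquad R^2=(1-t)^2+t|\hat z-\hat z'|^2 .$$
We apply $2t\partial_t+2j+1$ and use $2t\partial_tR=(R^2+t^2-1)/R$. The kernel of $\sum_n t^n\Pi_n$ is then
$$\frac{(1-t)(1+t+2jR)}{R^3}\Big(\frac{2\,z'^\dagger z}{1+t+R}\Big)^{2j}. \tag{14}$$
Since $1-t\le R\le1+t$, its modulus is at most $d_j$ times the Poisson kernel $(1-t^2)/R^3$.

The intertwiners are invariant, so we may take each $g_a$ to be a pure boost. We parametrize it by a point of the unit ball, $g^{-1}=(1-\vec x\cdot\vec\sigma)/\sqrt{1-|\vec x|^2}$. The measure becomes $d^3x/(2\pi^2(1-|\vec x|^2)^3)$. Since $|(1-\vec x\cdot\vec\sigma)z|=|\hat z-\vec x|$, the state (1) becomes
$$\psi_{p,g}(z)=\sqrt{d_j}\,\Big(\frac{1-|\vec x|^2}{|\hat z-\vec x|^2}\Big)^{1-i\rho}\,v_p\Big(\frac{(1-\vec x\cdot\vec\sigma)z}{|\hat z-\vec x|}\Big). \tag{15}$$

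Inserting (14) and (15) in (3) expresses $F(t)$ as an integral over four points $\vec x_a$ of the ball and sixteen points $\hat z_{ab}$ of the sphere, with $a\le4$ and $b\ne a$. Its dimension is 44. It converges absolutely, because the integrand is bounded by a multiple of the positive integrand with all $j_f=\rho_f=0$.

**Lemma 3.** *For $0<\epsilon\le1$, the function $F(1-\epsilon)$ is a sum of a fixed number of terms*
$$F_S(\epsilon)=\int_{u_1\cdots u_{k_0}=\epsilon}\Phi(u)\prod_{k\ne k_0}\frac{du_k}{u_k},\qquad \Phi(u)=H(u)\prod_{k=1}^{45}u_k^{m_k+i\omega_k}, \tag{16}$$
*where $\Phi$ is set to zero outside $(0,1]^{45}$. In each term:*

1. *the $m_k$ are nonnegative integers independent of the boundary data, and $m_k\ge1$ for $k>k_0$;*
2. *each $\omega_k$ belongs to $\Omega$;*
3. *$H$ is holomorphic and bounded by $e^{C\Lambda}$ on a fixed complex neighbourhood of $[0,1]^{45}$.*

*Proof. Polyhedral coordinates.* Write $\hat z_{ab}=Z_{ab}/|Z_{ab}|$ and $\vec x_a=(1-y_a)X_a/|X_a|$. Here $y_a\in[0,1]$, and $X_a,Z_{ab}$ lie on the surface of the cube $[-1,1]^3$. Choosing a side of the cube for each of these points splits the domain into finitely many boxes. On each closed side we choose the spinor $z$ as an analytic function of $Z$.

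Radial projection from the surface of the cube to the sphere is bi-Lipschitz. Also, $|\hat z-\vec x|^2=y^2+(1-y)\,\big|\hat z-X/|X|\big|^2$. Therefore, with $|\cdot|_1$ the $\ell^1$ norm,
$$1-|\vec x_a|^2\asymp y_a,\qquad|\hat z_{ab}-\vec x_a|\asymp y_a+|Z_{ab}-X_a|_1,\qquad R_{ab}\asymp\epsilon+|Z_{ab}-Z_{ba}|_1. \tag{17}$$
The Jacobian is $\prod_a(1-y_a)^2$ times a positive analytic function.

*Sectors.* Cut each box along the hyperplanes on which a component of $Z_{ab}-X_a$ or of $Z_{ab}-Z_{ba}$ vanishes, and triangulate the pieces. On each simplex, the functions
$$y_a,\qquad1-y_a,\qquad y_a+|Z_{ab}-X_a|_1,\qquad|Z_{ab}-Z_{ba}|_1$$
are affine, nonnegative and not identically zero. Each is thus a nonzero combination, with nonnegative coefficients, of the barycentric coordinates.

Split the simplex according to the order of these coordinates, say $\lambda_0\ge\dots\ge\lambda_{44}$. We use the 44 ratios $\lambda_k/\lambda_0$ as variables, which introduces a positive analytic Jacobian. Split once more according to the position of $\epsilon$ among the ratios. The ratios and $\epsilon$ then form a chain
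$$1=\mu_0\ge\mu_1\ge\dots\ge\mu_{45},\qquad\mu_{k_0}=\epsilon .$$
Set $\mu_k=u_1\cdots u_k$. At fixed $\epsilon$ we have $\prod_{k\ne k_0}d\mu_k=\prod_{k\ne k_0}\mu_k\,du_k/u_k$.

All the original coordinates, and $\epsilon$, are now analytic functions of $u$ near $[0,1]^{45}$. Each quantity in (17), and each $1-y_a$, is comparable to a single $\mu_k$. Nothing in this construction depends on the boundary data.

*Factorization.* Let $\varphi$ be analytic near $[0,1]^{45}$ and comparable there to a monomial $\prod u_k^{\alpha_k}$. The upper bound forces the derivatives of $\varphi$ in $u_k$ of order less than $\alpha_k$ to vanish on $u_k=0$. So the monomial divides $\varphi$ analytically. The lower bound makes the quotient strictly positive on the closed cube.

We apply this to the squares of the quantities just listed. Each of these quantities is then some $\mu_k$ times a positive analytic function. The analytic spinor $(1-\vec x\cdot\vec\sigma)z$ has norm $|\hat z-\vec x|$, so it is divisible by the same $\mu_k$. Hence the argument of $v_p$ in (15) is analytic. The last factor of (14) is analytic too, since $1+t+R\ge2$.

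This proves the form (16), with integers $m_k$ independent of the boundary data. The function $H$ is a sum of at most $d^{20}$ products of fixed analytic functions raised to powers of size $O(\Lambda)$, with coefficients at most $e^{C\Lambda}$. Powers other than nonnegative integers occur only for functions that are positive on the cube. This proves property 3.

*Frequencies.* Imaginary exponents come only from the ratios $(1-|\vec x_a|^2)/|\hat z_{ab}-\vec x_a|^2$. Fix $k$, and let $S$ be the set of nodes for which $u_k$ divides $y_a$.

If $a\notin S$, then by (17) $u_k$ divides neither the numerator nor the denominator. If $a\in S$, it divides the numerator once, and the denominator either twice or not at all. The ratio then contains $u_k^{\pm1}$. This proves property 2.

*Real exponents.* Take all $j_f=\rho_f=0$. Then every $H$ is positive on the closed cube, so every $F_S$ is positive and, by (13), bounded. Finiteness requires $m_k\ge1$ for $k>k_0$.

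For $k\le k_0$, restrict all variables other than $u_k$ to $[\frac12,1]$. This gives $F_S(\epsilon)\ge c\,\epsilon^{m_k}$ for small $\epsilon$, so $m_k\ge0$. This proves property 1. $\square$

### 3.5 Four simplex amplitude

Let $f(\epsilon)=F(1-\epsilon)$, and let $T$ be the dilation $Tf(\epsilon)=f(q\epsilon)$. By (5),
$$p_M(T)f(\delta)=\sum_{\mathbf n}W(|\mathbf n|)A_{\mathbf n}. \tag{18}$$
For $1\le m\le M$ we have $1-q^m\ge m/(2M)$, and so
$$\sum_k|c_k|\le\prod_{m=1}^M\Big(\frac{4M}m\Big)^{45|\Omega|}\le(4e)^{45|\Omega|M}\le e^{CM}. \tag{19}$$

**Lemma 4.** *For all $M\ge1$ and $0<\epsilon\le1$,*
$$|p_M(T)f(\epsilon)-A|\le e^{C(\Lambda+M)}\epsilon^M .$$

*Proof.* Fix a term (16), and for $k\le k_0$ put $b_k(x)=\prod_{m=0}^M(x-q^{m+i\omega_k})$. The measure in (16) is invariant under dilations. So for any $k\le k_0$, applying $T$ to $F_S$ amounts to applying to $\Phi$ the dilation $T_k:u_k\mapsto qu_k$. It follows that $\prod_kb_k(T)F_S$ is the integral (16) with $\Phi$ replaced by
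$$\Psi=\prod_{k\le k_0}b_k(T_k)\,\Phi .$$
The function $\Psi$ vanishes unless $u_k\le q^{-M-1}\le4$ for $k\le k_0$, and $u_k\le1$ for $k>k_0$. We claim that
$$|\Psi(u)|\le e^{C(\Lambda+M)}(u_1\cdots u_{k_0})^{M+1}\prod_{k>k_0}u_k. \tag{20}$$

Fix $u$, and let $I=\{k\le k_0:u_k\le1\}$. For $k\in I$, the operator $b_k(T_k)$ samples only points of $(0,1]$, and it annihilates $u_k^{m+i\omega_k}$ for $0\le m\le M$. We may therefore replace the analytic function $H\prod_{k\le k_0}u_k^{m_k}$ by its iterated Taylor remainder of order $M+1$ at zero, in the variables of $I$.

By the integral form of the remainder and Cauchy's estimates, this remainder is at most $e^{C(\Lambda+M)}\prod_{k\in I}u_k^{M+1}$ on the cube. For the other $k\le k_0$ we have $1\le u_k^{M+1}$. The coefficients of each $b_k$ have absolute sum at most $2^{M+1}$, and $m_k\ge1$ for $k>k_0$. This proves (20).

The set $\{u_1\cdots u_{k_0}=\epsilon,\ u_k\le4\}$ has logarithmic volume
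$$\frac{\log^{k_0-1}(4^{k_0}/\epsilon)}{(k_0-1)!}\le\frac{4^{k_0}}\epsilon .$$
Integrating (20) thus gives $|\prod_kb_k(T)F_S(\epsilon)|\le e^{C(\Lambda+M)}\epsilon^M$.

Let $p_0(x)=\prod_{\omega\in\Omega}(x-q^{i\omega})^{45}$. Since $k_0\le45$, the polynomial $\prod_kb_k$ divides $p_0p_M$. As in (19), the coefficients of the quotient have absolute sum at most $e^{CM}$. We sum over the sectors and use $p_0(1)=0$ to obtain
$$|p_0(T)G(\epsilon)|\le e^{C(\Lambda+M)}\epsilon^M,\qquad G:=p_M(T)f-A .$$

It remains to remove $p_0$. By (13) and $p_M(1)=1$, the function $G$ tends to zero with $\epsilon$. The same is true of any polynomial in $T$ applied to $G$. If $G_1\to0$ and $|(T-q^{i\omega})G_1(\epsilon)|\le L\epsilon^M$ on $(0,1]$, then telescoping gives
$$|G_1(\epsilon)|\le L\sum_{m\ge0}(q^m\epsilon)^M=2L\epsilon^M .$$
So each of the $45|\Omega|$ factors of $p_0$ can be removed at the cost of a factor 2. $\square$

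*Proof of Theorem 1.* The degree of $p_M$ is $45|\Omega|M$. Hence all the nodes $\delta q^k$ in (5) are at least $2^{-45|\Omega|}\delta$, independently of $M$. By (19), $|W(n)|\le e^{CM-c\delta n}$.

There are at most $(n+1)^5$ terms with $|\mathbf n|=n$, and each is at most $Cd^3$. This bounds the part of (18) with $|\mathbf n|>N$. Together with Lemma 4, we obtain absolute constants $C_0,c_0$ such that
$$|A-\widetilde A(N)|\le e^{C_0(\Lambda+M)}\big(\delta^M+\delta^{-6}e^{-c_0\delta N}\big) \tag{21}$$
for all $M$, $N$ and $\delta$. The choice $\delta=e^{-C_0-1}$, $c=c_0\delta/(C_0+1)$ and $M=\lceil cN\rceil$ proves the theorem. $\square$

The rule can also be defined without knowing $C_0$. For $N\ge3$, take $\delta=1/\log N$ and $M=\lceil N/\log^2N\rceil$. Then (21) gives an error at most $e^{C\Lambda-N/\log^2N}$.

## 4 Applications

### 4.1 Computational time

**Corollary.** *For rational $\rho_f$ and intertwiners in the recoupling basis, $A$ can be computed deterministically with absolute error $2^{-B}$ in time polynomial in $B$, $\Lambda$ and the length of the input.*

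*Proof.* By Theorem 1 it suffices to take $N=\lceil C(\Lambda+B)\rceil$. The sum (6), expanded with (4), has $O(N^{10})$ terms. All their factors are at most $e^{CN}$, so each factor is needed to $O(N)$ bits. The weights, the conventional phases and the SU(2) symbols are given by standard explicit formulas, and can be computed to this accuracy in polynomial time.

A booster function is a combination of polynomially many integrals $\int_0^\infty\sinh^2r\prod_fd_{j_fl_fp_f}(r)\,dr$, with $(4jm)$ symbols as coefficients. The functions $e_{n,p}$ in (7) and their conjugates extend holomorphically to $|\mathrm{Im}\,\xi|\le1$, where they are bounded by $e^{CN-|\mathrm{Re}\,\xi|}$. So $d_{jlp}$ is holomorphic in a strip and bounded there by $e^{CN}(1+|r|)e^{-|\mathrm{Re}\,r|}$.

Both the $\xi$ integral and the $r$ integral can therefore be restricted to ranges of length $O(N)$. On each unit interval the integrands are holomorphic and at most $e^{CN}$ in a fixed neighbourhood. Gauss–Legendre quadrature with $O(N)$ nodes per interval then gives the required $O(N)$ bits. $\square$

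### 4.2 Non-simplicial vertices

Theorem 1 and the Corollary hold for every 3-edge-connected boundary graph without self-loops, with constants that depend on the graph. In the definition of $\Omega$, the set $S$ runs over the subsets of integrated nodes and the inner sum runs over the incident faces. The number 45 becomes one plus the dimension of the integral in Section 3.4.

Only the proof of (13) used the shape of the graph. We replace it with Kamiński's theorem [4, Theorem 2]. For a 3-edge-connected graph with $\mathcal E$ links and $\eta=1/(2\mathcal E)$, it states that $\prod_f(\cosh\ell_f)^{\eta-1}$ is integrable over the positions of all nodes but one in hyperbolic space. Here $\ell_f$ is the distance between the ends of $f$.

By (2) and (14), $\|K^{t^n}(g,g')\|$ is at most $d_j^2$ times the Poisson average of $\Xi(\ell)$ over the direction of the boost $g'$. In terms of the directions $\hat x,\hat x'$ of the two boosts,
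$$\Xi(\ell)\le C_\eta\,\varphi(\hat x'),\qquad\varphi(\hat x')=(\cosh\ell)^{\eta-1}=(\alpha+\alpha'|\hat x-\hat x'|^2)^{\eta-1},$$
where $\alpha>0$ and $\alpha'\ge0$ depend only on the rapidities.

Let $\theta=|\hat x-\hat x'|$, and let $\hat y$ be the averaging variable. Where $|\hat y-\hat x|\ge\theta/2$, we have $\varphi(\hat y)\le4\varphi(\hat x')$. Elsewhere the Poisson kernel is at most $C\theta^{-2}$, and $\varphi(\hat y)\le\varphi(\hat x')(\theta/|\hat y-\hat x|)^{2-2\eta}$. Integrating over $\hat y$ gives
$$\|K^{t^n}(g,g')\|\le C_\eta\,d_j^2\,(\cosh\ell)^{\eta-1}$$
uniformly in $t$. So $F$ is bounded, and it tends to $A$ by dominated convergence.

The kernel of $\Pi_n$ is bounded by $d_{j+n}$, which gives $\|K^{\Pi_n}(g,g')\|\le d_jd_{j+n}\Xi(r)\Xi(r')$. Every node has valence at least three, and $\int_0^\infty\Xi^3\sinh^2r\,dr<\infty$. Hence the series for $F$ can be integrated term by term, and $A_{\mathbf n}$ is polynomially bounded in $\Lambda+|\mathbf n|$. Apart from the constants, this only changes the power $\delta^{-6}$ in (21).

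## 5 What remains to be done?

The terms of the booster decomposition determine the vertex with exponential accuracy. The slow convergence of the standard method comes from adding them with equal weights.

Theorem 3 also bears on present calculations:

- For $\nu=0$, the combination $(4A(2\Delta)-A(\Delta))/3$ has error $o(\Delta^{-2})$.
- The leading error also disappears if one can gauge fix a node whose spins admit no vanishing signed sum.
- When $\kappa\ne0$, the ratio of consecutive errors tends to one. The hypothesis behind Aitken extrapolation then fails already for a single vertex.

We expect $\kappa\neq0$ for generic intertwiners at equal spins, but we have proved it only for the family in Theorem 3.

The main open task is to make (6) practical. The multiplicity 45 is a crude count of variables, and the rate $c$ in our proof contains the factor $2^{-45|\Omega|}$. We have not evaluated $C_0$. Many sector exponents should cancel in the sum, and identifying those that survive would reduce the degree of (5). The explicit constant in Theorem 2 is also pessimistic, since it ignores all oscillations.

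## Appendix A. The leading term of the truncation error

We prove Theorem 3. Put $R=\log\Delta$ and $r_a=R+s_a$. After multiplication by $\Delta^2R^{-\nu}$, the majorant in (12) is bounded by a fixed integrable function of $s\in\mathbb R^4$. It therefore suffices to take the limit of the SU(2) integrals at fixed $s$.

*Rotations.* By invariance we can set $h_a=h(x_a/\Delta)$, with $x_1=0$ and $x_2,x_3,x_4\in\mathbb C$, where
$$h(x)=\frac1{\sqrt{1+|x|^2}}\begin{pmatrix}1&x\\-\bar x&1\end{pmatrix},\qquad dh=\frac{d^2x}{\pi(1+|x|^2)^2}.$$
Then $\beta(-R)h(x/\Delta)\beta(R)\to n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. In the realization $f\mapsto f(\zeta,1)$ on $L^2(\mathbb C)$, the operator $D(n(x))$ is translation by $x$.

*Inner faces.* Consider the operators
$$\frac{D(\beta(R))^\dagger\,\mathcal L\,D(\beta(R))}{(\Delta+\frac12)(\Delta+2j+\frac32)}.$$
By the same limit at the level of generators, they converge on $C_c^\infty(\mathbb C)$ to $-\nabla^2/4$.

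If self-adjoint operators converge on a core of a self-adjoint limit with no eigenvalues, then their spectral projectors onto half-lines converge strongly [17, Ch. VIII, §1]. Hence $D(\beta(R))^\dagger PD(\beta(R))$ converges strongly to the projector $P_\infty$ onto Fourier momenta $|\mathbf k|\le2$.

For $w\in\{1,P,1-P\}$, with strong limit $w_\infty$, it follows that $K^w(g_a,g_b)$ converges boundedly and pointwise to $\mathcal K^w_{ab}(x_b-x_a)$, where
$$\mathcal K^w_{ab}(x)=Y^\dagger D(\beta(s_a))^\dagger\,w_\infty\,D(n(x))D(\beta(s_b))Y .$$

Next we show that no $L^2$ mass escapes to large $x$. For $w=1$, this follows from (9) with the lower limit of integration raised. So $\Delta^2N_1^2\to\pi^{-1}\|\mathcal K^1\|_2^2$. Moreover, (8) and Plancherel's theorem give
$$N_P^2+N_{1-P}^2=N_1^2,\qquad\|\mathcal K^P\|_2^2+\|\mathcal K^{1-P}\|_2^2=\|\mathcal K^1\|_2^2 .$$
Fatou's lemma then forces $\Delta^2N_w^2\to\pi^{-1}\|\mathcal K^w\|_2^2$ for $w=P$ and $w=1-P$ as well.

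By the argument of (10), the region where some $|x_a|>L$ contributes at most $\Delta^{-6}$ times a quantity whose upper limit in $\Delta$ tends to zero as $L\to\infty$. We may thus pass to the limit under the angular integrals.

*Faces at node 5.* Let $j>0$. By (7), $d_{jjp}(r)$ is a positive multiple of
$$\int e^{p(2\xi+r)}(\cosh\xi)^{-j-1-i\rho}(\cosh(\xi+r))^{-j-1+i\rho}\,d\xi .$$
For $|p|<j$ this is $O((1+r)e^{-2r})$. For $p=j$, the integrand times $e^r$ is dominated by a multiple of the integrable function $e^{(j-1)\xi}\cosh^{-j-1}\xi$. Also, $d_{jj,-p}=\overline{d_{jjp}}$. With $\rho=\gamma j$ we obtain
$$d_{jjp}(r)=e^{-r}\big(\chi_p\,e^{i\gamma pr}+o(1)\big),$$
where $\chi_p=0$ for $|p|<j$. The constants $\chi_{\pm j}$ are continuous in $\gamma$ and positive at $\gamma=0$. For $j=0$ we have instead $\Xi(r)\sim2re^{-r}$.

At fixed $x_a$ the rotations $h_a$ tend to the identity, and the intertwiner at node 5 imposes $\sum_ap_a=0$. So the phases $\Delta^{-i\gamma p_a}$ cancel.

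The radial measure contributes $\Delta^8$, the four faces at node 5 contribute $\Delta^{-4}R^\nu$, and the angular integrals contribute $\Delta^{-6}$. Therefore $\kappa$ exists. Only $p_a=\pm j_{a5}$ survive in the limit, so $\kappa=0$ if these cannot add up to zero.

*The example.* For the data in Theorem 3, the contraction is a nonzero constant times the two traces around the triangles $125$ and $345$, multiplied by four scalar kernels. In the limit, only the diagonal entries of $\mathcal K^w_{12}$ and $\mathcal K^w_{34}$ with $p=\pm j$ occur. At $\gamma=0$ they have positive coefficients.

At $\gamma=0$, the state $\psi_{p,\beta(s)}$ is a positive multiple of a dilate of $\zeta^{j+p}(1+|\zeta|^2)^{-j-1}$. This is $\zeta^{j+p}$ times a positive superposition of Gaussians. Its Fourier transform is therefore a positive function times a phase that does not depend on $s$. Hence all the diagonal entries of all the $\mathcal K^1_{ab}$ have positive Fourier transforms.

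We now write the integral over $x_2,x_3,x_4$ as an integral over three loop momenta. This identity holds for Schwartz kernels, and extends to $L^2$ kernels by Cauchy–Schwarz between the two trees. The difference between $w=1$ and $w=P$ becomes the integral of a positive function over the region where at least one of the six momenta exceeds 2. Thus $\kappa\ne0$ at $\gamma=0$.

Finally, $\mathcal K^1$ is pointwise continuous in $\gamma$ and dominated by the square-integrable spin zero kernel. So $\mathcal K^1$ and its Fourier truncation $\mathcal K^P$ depend continuously on $\gamma$ in $L^2$. The radial majorant is uniform for bounded $\gamma$. Hence $\kappa$ is continuous in $\gamma$, and it is nonzero for small $\gamma$. $\square$
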